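# Convex domains with non-compact automorphism group: finitely smooth examples and rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge2$ and every finite $k$ we construct a bounded strictly convex $C^k$ domain in $\mathbb C^n$ whose automorphism group is non-compact and contains no 2-torus. It is not biholomorphic to any circular domain, and in particular not to any Reinhardt domain. This disproves a conjecture of Fu, Isaev and Krantz for every $k$ and answers a question of Isaev and Krantz. We also show that $k=\infty$ is impossible, by proving the Greene–Krantz conjecture for convex domains without boundary discs in all dimensions.

## 1. Known and new results

The *limit set* $\mathcal L(\Omega)$ of a bounded domain is the set of boundary accumulation points of the orbits of $\operatorname{Aut}(\Omega)$. A *face* of a convex $C^1$ domain is the intersection of its boundary with a complex tangent hyperplane.

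### Known results

Fu, Isaev and Krantz [FIK] exhibited, for $n\ge3$, bounded circular pseudoconvex domains with real-analytic boundary and non-compact automorphism group that are not biholomorphic to Reinhardt domains. Their example in $\mathbb C^2$ is not pseudoconvex and has one singular boundary point. They conjectured that every bounded $C^k$ domain in $\mathbb C^2$, $k\ge1$, with non-compact automorphism group is equivalent to some $\{|w|^2+|z|^{2\alpha}<1\}$.

A later version of [FIK] contains counterexamples of class $C^{1,\beta}$ for some $\beta<1$; see [IK]. Isaev and Krantz [IK] then asked whether, for $k\ge2$, every bounded $C^k$ domain in $\mathbb C^n$ with non-compact automorphism group is equivalent to a domain
$$\{|w|^2+\psi(z)<1\},\qquad \psi(t^{1/\alpha_1}z_1,\dots,t^{1/\alpha_{n-1}}z_{n-1})=|t|\psi(z)\quad(t\in\mathbb C).\tag{1}$$
Every domain (1) carries an effective action of a 2-torus. I know of no earlier counterexample for any $k\ge2$.

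On the rigidity side, Bedford and Pinchuk proved that bounded real-analytic domains in $\mathbb C^2$ with non-compact group are equivalent to ellipsoids [BP2]. They also proved that smooth bounded convex domains *of finite type* with non-compact group are equivalent to *polynomial ellipsoids*, which are domains (1) with $\psi$ a polynomial [BP1].

The Greene–Krantz conjecture predicts that points of $\mathcal L(\Omega)$ always have finite type when $\partial\Omega$ is $C^\infty$. Krantz [Kr] gave an argument for smooth convex domains in $\mathbb C^2$, which we do not use. For convex domains in general dimension, the best result I know is the following.

**Zimmer's theorem** ([Z1]; [Z2, §1]). *Let $\Omega$ be a bounded convex $C^{1,\epsilon}$ domain such that $\mathcal L(\Omega)$ meets two different faces. Then:*

1. *$\operatorname{Aut}(\Omega)$ has finitely many components. Its identity component is an almost direct product of a compact group and a simple Lie group of real rank one with finite centre.*
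2. *If $\partial\Omega$ is $C^\infty$, then $\Omega$ has finite type and is biholomorphic to a polynomial ellipsoid.*

This leaves open the case where $\mathcal L(\Omega)$ lies in a single face.

### New results

**Theorem A.** *Let $n\ge2$ and $m\ge3$ be integers, and put $q(z)=z_1^m+\dots+z_{n-1}^m$. For small $\varepsilon>0$, the domain*
$$\Omega=\Big\{(w,z)\in\mathbb C\times\mathbb C^{n-1}:\ |w|^2+\varepsilon^2|q(z)|^2+\sqrt{|z|^{2m}+4\varepsilon^2(\operatorname{Re}\bar wq(z))^2}<1\Big\}$$
*is bounded and strictly convex. Its boundary is $C^{m-1}$, and is real-analytic outside one circle. The group $\operatorname{Aut}(\Omega)$ is non-compact and contains no 2-torus. The domain is not biholomorphic to any circular domain or to any domain (1).*

**Theorem B.** *Let $\Omega\subset\mathbb C^n$ be a bounded convex $C^2$ domain with non-compact automorphism group. Assume that $n=2$, or that no point of $\mathcal L(\Omega)$ is the centre of an affine complex disc in $\partial\Omega$. Then $\mathcal L(\Omega)$ meets two different faces.*

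*Hence both conclusions of Zimmer's theorem hold. In particular, if $\partial\Omega$ is $C^\infty$, then $\Omega$ has finite type and is biholomorphic to a polynomial ellipsoid.*

**Theorem C.** *For every $n\ge2$ there is a bounded strongly convex $C^{1,1}$ domain in $\mathbb C^n$ whose boundary is real-analytic except at one point and whose limit set is exactly that point. It is not biholomorphic to any circular domain.*

Compared with the main theorem of [FIK], Theorem A reaches dimension two, gives strict convexity, and excludes all circular models. It gives up infinite smoothness, and Theorem B shows that for strictly convex domains this is unavoidable. Theorem C replaces the non-Lipschitz singular point of the second example of [FIK] by a $C^{1,1}$ point. It also shows that $C^2$ cannot be weakened to $C^{1,1}$ in Theorem B.

I do not prove the full Greene–Krantz conjecture. Non-convex domains are not covered, nor are boundary discs at limit points when $n\ge3$.

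## 2. Proof of Theorem A

For $n=2$, the domain is a branched cover of a tube around the diagonal of the bidisc. As abstract manifolds, such covers occur in Isaev's classification [I]. What is needed here is a bounded realization with highly differentiable boundary.

**Regularity and convexity.** Write $\Omega=\{r<1\}$. Since $r\ge|w|^2+|z|^m$, the closure $\overline\Omega$ lies in the convex set $\{|w|\le1,\ |z|\le1\}$.

The square root in $r$ is real-analytic for $z\ne0$ and positively homogeneous of degree $m$ in $z$. Its derivatives involving $j$ differentiations in $z$ are therefore $O(|z|^{m-j})$. Hence $r\in C^{m-1}$.

Write $r=|w|^2+|z|^m+\varepsilon^2R$. By the same homogeneity, on the above convex set and uniformly for $\varepsilon\le1$, the real Hessian of $R$ in the direction $(\omega,\zeta)$ is bounded in absolute value by
$$C\big(|z|^m|\omega|^2+|z|^{m-1}|\omega||\zeta|+|z|^{m-2}|\zeta|^2\big)\le2C\big(|\omega|^2+|z|^{m-2}|\zeta|^2\big).$$
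The Hessian of $|w|^2+|z|^m$ is at least $2|\omega|^2+m|z|^{m-2}|\zeta|^2$. So $r$ is strictly convex on this set for small $\varepsilon$. Since $r(0)=0$, its gradient does not vanish on $\{r=1\}$. The boundary is real-analytic outside the circle $\{|w|=1,\ z=0\}$.

**Non-compactness.** Put $a=w+\varepsilon q(z)$ and $b=w-\varepsilon q(z)$. Then
$$(1-|a|^2)(1-|b|^2)=(1-|w|^2-\varepsilon^2|q|^2)^2-4\varepsilon^2(\operatorname{Re}\bar wq)^2,$$
so
$$\Omega=\{|a|<1,\ |b|<1,\ |z|^{2m}<(1-|a|^2)(1-|b|^2)\}.$$
For $-1<c<1$, define
$$\phi(\lambda)=\frac{\lambda+c}{1+c\lambda},\qquad \mu=\frac{1-c^2}{(1+ca)(1+cb)},\qquad T_c(w,z)=\Big(\frac{\phi(a)+\phi(b)}2,\ \mu^{1/m}z\Big),$$
taking the principal root of each factor of $\mu$.

Since $\phi(a)-\phi(b)=\mu(a-b)$, the map $T_c$ replaces $(a,b)$ by $(\phi(a),\phi(b))$. It multiplies both $|z|^{2m}$ and $(1-|a|^2)(1-|b|^2)$ by $|\mu|^2$. Thus $T_c$ maps $\Omega$ into itself, and its inverse is $T_{-c}$. As $T_c(0)=(c,0)$, the group is non-compact.

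**Tori.** The group contains the circle $S$ of maps $(w,z)\mapsto(e^{im\theta}w,e^{i\theta}z)$. Let $g$ be an automorphism commuting with $S$. Its Taylor series at $0$ shows that
$$g(w,z)=(\alpha w+\beta(z),Az),$$
with $A$ linear and $\beta$ a homogeneous polynomial of degree $m$. Since $g$ preserves the disc $\{z=0\}$, we have $|\alpha|=1$. After composing with an element of $S$, we may assume $\alpha=1$.

Put $N(z)=\sqrt{|z|^{2m}+4\varepsilon^2(\operatorname{Re}q(z))^2}$. For fixed $s\in\mathbb C$ and $\eta\downarrow0$,
$$r(1-s\eta^m,\eta z)=1+\eta^m\big(N(z)-2\operatorname{Re}s\big)+O(\eta^{2m}).$$
The polynomial automorphism $g$ of $\mathbb C^n$ preserves $\Omega$, so $N(z)=N(Az)+2\operatorname{Re}\beta(z)$. Replacing $z$ by $e^{i\pi/m}z$ preserves both terms containing $N$ and changes the sign of $\beta$. Hence $\beta=0$, and $A$ preserves
$$N^2=|z|^{2m}+2\varepsilon^2|q|^2+2\varepsilon^2\operatorname{Re}q^2.$$
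Comparing holomorphic terms gives $q\circ A=\pm q$.

The group of such $A$ is discrete. Indeed, a matrix $B$ in its Lie algebra satisfies $\sum_{i,j}B_{ij}z_i^{m-1}z_j=0$, and these monomials are distinct because $m\ge3$.

So the centralizer of $S$ is one-dimensional, and $S$ is a maximal compact torus. Maximal compact tori of a connected Lie group are conjugate, so $\operatorname{Aut}(\Omega)$ contains no 2-torus. This excludes the domains (1).

Finally, the circle action of a circular model would be conjugate to $S$. It would then have a fixed point, necessarily the origin, where it acts by scalars. But $S$ does not act by scalars at its fixed point. ∎

## 3. Preliminaries for Theorem B

In §§3–6, $\Omega$ is bounded and convex with $C^2$ boundary, $G=\operatorname{Aut}(\Omega)$ is non-compact, and $p\in\Omega$ is fixed.

Let $\mathbb H=\{\operatorname{Re}a>0\}$. The Kobayashi distance $k$ and metric $K$ are normalized by $k_{\mathbb H}(1,R)=\log R$ for $R\ge1$. Then
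$$\log(1+t^2)\le k_{\mathbb H}(1,1+it)\le\log(2+t^2).$$

Let $\rho$ be the signed distance to $\partial\Omega$, positive inside. It is concave on $\mathbb C^n$ and $C^2$ near $\partial\Omega$. Let $\nu_z$ be the inner unit normal at a boundary point nearest to $z$, so that $\nu_z=\nabla\rho(z)$ near $\partial\Omega$. Using the Hermitian product, put
$$u_z(x)=\rho(z)+\langle x-z,\nu_z\rangle .$$
Then $\operatorname{Re}u_z\ge\rho$. The face of $\xi\in\partial\Omega$ is $\overline\Omega\cap\{u_\xi=0\}$. Two faces that meet are equal and have the same function $u_\xi$.

The Schwarz lemma for $u_z:\Omega\to\mathbb H$ and the interior ball condition give, for $x,z\in\Omega$,
$$\rho(x)\le|u_z(x)|\le\rho(z)e^{k(x,z)},\qquad k(p,x)=-\log\rho(x)+O(1),\tag{2}$$
$$K(x;v)\le\frac{2|v|}{\rho(x)},\qquad K(x;v)\le\frac{C|v|}{\sqrt{\rho(x)}}\quad\text{if }\langle v,\nu_x\rangle=0.\tag{3}$$
The function $\operatorname{Re}u_z-\rho$ is non-negative and has Lipschitz gradient near $\partial\Omega$. Hence, for $x,z$ near $\partial\Omega$,
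$$|\nu_x-\nu_z|^2\le C\big(\operatorname{Re}u_z(x)-\rho(x)\big).\tag{4}$$

For convex domains, $D_j\to D$ means two things: each compact subset of $D$ eventually lies in $D_j$, and all limit points of sequences $y_j\in D_j$ lie in $\overline D$. We use the following standard facts.

**(S1)** $(\Omega,k)$ is a proper geodesic space, and $k_{\mathbb H\times\Omega}=\max(k_{\mathbb H},k)$; see [JP].

**(S2)** (H. Cartan) $G$ acts properly. Its Lie algebra $\mathfrak g$ of complete holomorphic vector fields is finite-dimensional, and $\mathfrak g\cap i\mathfrak g=0$.

**(S3)** (Frankel's scaling [Fr]; see also [KK].) Let $g_j\in G$ and $L_j=dg_j(p)$. A subsequence of $\Phi_j=L_j^{-1}(g_j-g_j(p))$ converges to a biholomorphism $\Phi$ onto a convex domain $D$, and $\Phi_j(\Omega)\to D$.

Moreover, suppose that $\Psi_j:\Omega\to D_j'$ are biholomorphisms onto convex domains with $D_j'\to D$, and that $\Psi_j^{-1}(0)$ converges in $\Omega$. Then a subsequence of $\Psi_j$ converges to a biholomorphism $\Omega\to D$.

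**(S4)** If $\varphi$ maps a neighbourhood of the closed unit disc holomorphically into a closed convex set, then the set contains $\varphi(0)+\frac\lambda2\varphi'(0)$ for $|\lambda|\le1$. To see this, average $\varphi(e^{i\theta})$ with weight $1+\operatorname{Re}(\lambda e^{-i\theta})$.

## 4. Flows obtained by scaling

Producing automorphisms by scaling is due to Frankel [Fr]; see also [KK, Z2]. We need the resulting flows for complex time.

For $g\in G$, put $V_g=\rho(gp)\,g^*\nu_{gp}$, a multiple of the pull-back of a constant vector field. By (2) and (3),
$$K(x;V_g)\le2e^{k(p,x)}.\tag{5}$$
Let $\mathcal P$ be the set of locally uniform limits of $V_{g_j}$ with $g_j\to\infty$ in $G$. It is non-empty and compact.

By (3), changing $\nu_{g_jp}$ by $o(1)$ does not change such a limit. By (2) and (4), $\nu_{g_jx}-\nu_{g_jp}\to0$ for each $x$. Applying this to the sequences $g_jg$ shows that $g^*\mathcal P\subset\mathbb R_{>0}\mathcal P$ for all $g\in G$.

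**Lemma 1.** *Each $X\in\mathcal P$ has a holomorphic flow $F_a:\Omega\to\Omega$ for $\operatorname{Re}a\ge0$, with $F_{it}\in G$. There is a holomorphic $W:\Omega\to\mathbb H$ with $W(p)=1$ and $W\circ F_a=W+a$. Moreover,*
$$K(x;v)\le\big(1+e^{k(p,x)}\operatorname{Re}a\big)K(F_ax;dF_av),\tag{6}$$
*and for fixed $x$,*
$$k(x,F_ax)=k_{\mathbb H}(1,1+a)+O(1).\tag{7}$$

*Proof.* Let $X=\lim V_{g_j}$. Put $z_j=g_jp$, $\delta_j=\rho(z_j)$ and $\nu_j=\nu_{z_j}$, and apply (S3). The vectors $e_j=L_j^{-1}(\delta_j\nu_j)$ converge to $e=X(p)$, and $X=\Phi^*e$. Along a subsequence, $\delta_j^{-1}u_{z_j}\circ g_j$ converges to a function $W:\Omega\to\mathbb H$ with $W(p)=1$ and $XW=1$.

Fix $x$, and fix $a$ with $\operatorname{Re}a>0$. Since $\nu_{g_jx}-\nu_j\to0$, we have $g_jx+a\delta_j\nu_j\in\Omega$ for large $j$. Thus $D+ae\subset\overline D$. As $D$ is open and convex, $D+ae\subset D$ for all $\operatorname{Re}a\ge0$. Put $F_a=\Phi^{-1}(\Phi+ae)$.

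Let $y=\Phi(x)$ and $s=e^{-k(p,x)}$. By (2), $\rho(g_jx)\ge s\delta_j$, so $y-se\in\overline D$. The homothety centred at this point with ratio $s/(s+R)$ maps $D$ into $D$ and $y+Re$ to $y$. This gives (6) for real $a$, and then for all $a$ because $F_{it}$ is an isometry.

The lower bound in (7) comes from $W$. The upper bound comes from the disc $a\mapsto F_ax$ and the inequality $k(F_ax,F_{1+a}x)\le k(x,F_1x)$. ∎

**Lemma 2.** *There is $c_0>0$ such that every $X\in\mathcal P$ has a point $\xi\in\partial\Omega$ with*
$$\operatorname{Re}\frac1{u_\xi(F_ax)}\ge c_0\operatorname{Re}a\qquad(x\in\Omega,\ a\in\mathbb H).\tag{8}$$
*If $z_j\to\partial\Omega$ and $k(z_j,F_1z_j)$ is bounded, there are $y_j\in\Omega$ with*
$$|u_{z_j}(y_j)|+|u_\xi(y_j)|=O\big(\sqrt{\rho(z_j)}\big),\tag{9}$$
*and $z_j$ accumulates only on the face of $\xi$.*

*Proof.* Put $x_R=F_Rp$. Using $W$ and (2), we get $\rho(x_R)\le C/R$, with $C$ independent of $X$. For $R'\ge R$, (2) gives
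$$|u_{x_{R'}}(x_R)|\le\rho(x_{R'})R'/R\le C/R.$$
Let $\xi$ be a limit point of $x_{R'}$ as $R'\to\infty$. Then $|u_\xi(x_R)|\le C/R$.

Put $U=1/u_\xi$. By the Julia–Wolff lemma, $c(x)=\lim_{R\to\infty}U(F_Rx)/R$ exists in $[0,\infty)$, and $\operatorname{Re}U(F_ax)\ge c(x)\operatorname{Re}a$. By Montel's theorem $c$ is holomorphic. Being real, it is constant, and $c(p)\ge1/C$. This proves (8).

Take $y_j=F_{R_j}z_j$ with $R_j=\rho(z_j)^{-1/2}$. Then $k(z_j,y_j)\le\log R_j+O(1)$, so (2) and (8) give (9). If $z_j\to\eta$ and $y_j\to y$ along a subsequence, then $y$ lies in the faces of both $\eta$ and $\xi$. These faces therefore coincide. ∎

Taking $z_j=F_{ij}p$ shows that the face of $\xi$ meets $\mathcal L(\Omega)$.

## 5. One face forces a central flow

**Until the end of §6, assume that $\mathcal L(\Omega)$ lies in one face $\Sigma$.** Let $u$ be its function $u_\xi$, and let $\nu$ be its normal. Then (8) holds with this $u$ for every $X\in\mathcal P$. Also $\nu_{gx}\to\nu$ as $g\to\infty$.

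**Lemma 3.** *Any two fields $X,Y\in\mathcal P$ commute.*

*Proof.* Let $F$ and $E$ be their flows, and put $Y_a=F_a^*Y$. By (5)–(7), for each $x$ the holomorphic function $a\mapsto Y_a(x)$ has polynomial growth on $\overline{\mathbb H}$. Also $Y_{it}\in i\mathfrak g$.

By (S2), a real basis of $i\mathfrak g$ is linearly independent over $\mathbb C$. Choose dual functionals that are linear combinations of point evaluations. Their values on $Y_a$ have polynomial growth and are real for $a\in i\mathbb R$. By reflection they are polynomials. Thus $Y_{it}$ is a polynomial in $t$.

Write $Y_{it}=\lambda_tY^t$ with $\lambda_t>0$ and $Y^t\in\mathcal P$. Compactness of $\mathcal P$ gives $\|Y_{it}\|\le C\lambda_t$. The flow of $Y_{it}$ is $F_{-it}E_aF_{it}$. Applying (8) to $Y^t$ at the point $F_{-it}p$ gives
$$\operatorname{Re}\frac1{u(F_{-it}E_1p)}\ge c_0\lambda_t.$$
The left side is the boundary value of a positive harmonic function on $\mathbb H$. Hence
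$$\int_{\mathbb R}\frac{\|Y_{it}\|}{1+t^2}\,dt<\infty.$$
So the polynomial $Y_{it}$ is constant, which means $[X,Y]=0$. ∎

**Lemma 4.** *Any two fields $X,Y\in\mathcal P$ are positive multiples of each other.*

*Proof.* **Step 1: a combined flow.** Put $T_a=F_aE_{\epsilon a}$. Applying (S1) to the map $(a,y)\mapsto E_ay$ gives
$$k(E_1p,F_{it}E_1p)=k(E_1p,E_{1-i\epsilon t}T_{it}p)\le\max\{\log(2+\epsilon^2t^2),\ k(p,T_{it}p)\}.$$
By (7), the left side is at least $2\log|t|-C$, with $C$ independent of $\epsilon$. Fix a sufficiently small $\epsilon>0$. Then $k(p,T_{it}p)\ge2\log|t|-C$ for large $|t|$. The upper bound in (7) also holds for $T$, with the same proof. So for each $x$,
$$\rho(T_{it}x)\asymp t^{-2}\qquad(|t|\to\infty).$$

Fix $x$ and put $B_a=dT_a(x)^{-1}$. By (2), (3) and (6), $B_a$ has polynomial growth. On the imaginary axis, $|B_{it}v|\asymp K(T_{it}x;v)$.

For $z=T_{it}x$ with $|t|$ large, put
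$$v'=v-\frac{\langle v,\nu_z\rangle}{\langle\nu,\nu_z\rangle}\nu.$$
By (3), $B_{it}\nu=O(t^2)$ and $B_{it}\nu\wedge B_{it}v=B_{it}\nu\wedge B_{it}v'=O(|t|^3|v|)$. The Phragmén–Lindelöf principle now gives
$$|B_a\nu|\le C|1+a|^2,\qquad|B_a\nu\wedge B_av|\le C|1+a|^3|v|.\tag{10}$$

**Step 2: $\liminf_{R\to\infty}|B_R\nu|/R^2>0$.** By Lemma 3, the flow of a convex combination of fields in $\mathcal P$ is a composition of their flows. By (8), $u\to0$ along it, so the combination has no zeros.

The convex hull of the compact set $\{Z(x):Z\in\mathcal P\}$ therefore omits $0$. Choose a complex-linear functional $\Lambda$ with $\operatorname{Re}\Lambda\ge1$ on this set.

All limit points of $\rho(T_{it}p)B_{it}\nu$ lie in this set. Hence the bounded holomorphic function $h(a)=-\Lambda(B_a\nu)/(1+a)^2$ satisfies $\liminf_{|t|\to\infty}\operatorname{Re}h(it)>0$. The Poisson formula gives $\liminf_{R\to\infty}\operatorname{Re}h(R)>0$, as required.

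**Step 3: if $v$ is the direction of an affine disc in $\Sigma$, then $B_R\nu\wedge B_Rv=o(R^3)$.** The Hessian of $\rho$ vanishes on $\mathbb Cv$ at relative interior points of the convex set $\Sigma$. By continuity it does so at all points of $\Sigma$.

As $|t|\to\infty$, the point $z=T_{it}x$ approaches $\Sigma$, and $v'\to v$. So $\rho(z+\lambda v')=\rho(z)+o(|\lambda|^2)$ as $|t|\to\infty$ and $\lambda\to0$. It follows that $K(z;v')=o(\rho(z)^{-1/2})$, and hence $B_{it}\nu\wedge B_{it}v=o(|t|^3)$. Now apply (10) and the Poisson formula.

**Step 4: conclusion.** Along a sequence $R\to\infty$, the maps $(a,b)\mapsto F_{Ra}E_{\epsilon Rb}x$ converge on $\mathbb H^2$. By (8), the limit takes values in $\Sigma$. Differentiating at $(1,1)$ and using (S4), we see that $v_R=R\,X(T_Rx)$ converges to $0$ or to the direction of an affine disc in $\Sigma$.

Since $B_Rv_R=RX(x)$, Step 3 and (10) give $B_R\nu\wedge X(x)=o(R^2)$ along this sequence. In the same way, $B_R\nu\wedge Y(x)=o(R^2)$. By Step 2, $X(x)$ and $Y(x)$ are linearly dependent.

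The field $X$ has no zeros, so $Y=\varphi X$ with $\varphi$ holomorphic. By Lemma 3, $X\varphi=0$. Therefore $W(E_ax)=W(x)+\varphi(x)a$ for $a\in\mathbb H$. Since $\operatorname{Re}W>0$, the number $\varphi(x)$ is real and non-negative. Thus $\varphi$ is constant, and it is positive because $Y\ne0$. ∎

Fix $X\in\mathcal P$, with flow $F$.

**Lemma 5.** *Every $g\in G$ commutes with every $F_a$.*

*Proof.* By Lemma 4, $g^*X=\chi(g)X$ for a continuous homomorphism $\chi:G\to\mathbb R_{>0}$. Suppose $\chi(h)<1$. Then $h^j\to\infty$, and Lemma 4 gives
$$(h^j)^*\nu=\lambda_j(X+o(1)),\qquad\lambda_j\to\infty.$$
Pulling back by $h$ gives $\lambda_{j+1}/\lambda_j\to\chi(h)<1$, a contradiction. Hence $\chi\equiv1$. ∎

## 6. Proof of Theorem B

Choose $t_j\to\infty$ such that $g_j=F_{it_j}$ converges to a map $f:\Omega\to\Sigma$. Use the notation $z_j,\delta_j,\nu_j,L_j,e_j,\Phi,D,e$ from the proof of Lemma 1 for this sequence, passing to subsequences as needed. By (2) and (7), $\delta_j\asymp t_j^{-2}$.

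**Lemma 6.** *Under either hypothesis of Theorem B, $f$ is constant.*

*Proof.* Suppose not. By (S4), some point $f(x)\in\mathcal L(\Omega)$ is the centre of an affine disc in $\Sigma$. It remains to treat $n=2$.

Use unitary affine coordinates $(u,\zeta)$. Then $f=(0,\varphi)$, where $\varphi$ maps $\Omega$ into the interior $A\subset\mathbb C$ of $\Sigma$. Since $dg_j(V_{g_j})=\delta_j\nu_j\to0$, Lemma 4 gives $X\varphi=0$.

On $\{0\}\times A$ we have $\nabla\rho=\nu$. So $\rho(u,\zeta)=\operatorname{Re}u+O(|u|^2)$ uniformly for $\zeta\in A$, and the mixed second derivatives of $\rho$ in $u$ and $\zeta$ vanish on $\{0\}\times A$. Since $z_j\to(0,\varphi(p))$, the $\zeta$-component of $\nu_j$ is $o(|u(z_j)|)$. With $y_j$ as in (9),
$$u_{z_j}(y_j)=\delta_j+(1+o(1))\big(u(y_j)-u(z_j)\big)+o(|u(z_j)|).$$
Thus (9) gives $u(z_j)=O(\sqrt{\delta_j})$.

For a large constant $C$, the discs $\gamma_j(\lambda)=(u(z_j)+C\delta_j,\lambda)$, $\lambda\in A$, therefore lie in $\Omega$. The point $\gamma_j(\zeta(z_j))$ is at bounded Kobayashi distance from $z_j$. So a subsequence of $g_j^{-1}\gamma_j$ converges to a map $\gamma:A\to\Omega$ with $\varphi\circ\gamma=\mathrm{id}$.

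Then $\varphi\circ F_1\gamma=\mathrm{id}$ too, so $F_1\gamma:A\to\Omega$ is proper. Points $z\in F_1(\Omega)$ satisfy $k(z,F_1z)\le\log2$. By Lemma 2, $u\circ F_1\gamma$ tends to $0$ at $\partial A$. By the maximum principle it vanishes identically, contradicting $\operatorname{Re}u>0$ on $\Omega$. ∎

Thus $g_j\to\xi\in\Sigma$ and $L_j\to0$. We now slide $z_j$ along the boundary by a distance of order $\sqrt{\delta_j}$ and show that it stays near the orbit $Gp$.

Let $Q=-\operatorname{Hess}\rho(\xi)$, a positive semidefinite real symmetric operator. Since $|\nabla\rho|=1$, we have $Q\nu=0$. Let $\tau$ minimize $\operatorname{Re}\langle Q\tau,\tau\rangle$ subject to $\langle\tau,\nu\rangle=i$, and call the minimum $2\kappa$. Then
$$Q\tau=2\kappa\,i\nu.\tag{11}$$
Choose $\tau_j\to\tau$ with $\langle\tau_j,\nu_j\rangle=i$, and put
$$z_j(\sigma)=z_j+\sigma\sqrt{\delta_j}\,\tau_j+\kappa\sigma^2\delta_j\nu_j.$$

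**Lemma 7.** *Fix $M>0$. Then $\rho(z_j(M))/\delta_j\to1$, and $k(z_j(M),Gp)<1$ for large $j$.*

*Proof.* **Step 1: expansion.** Define the concave functions
$$r_j(\sigma,y)=\delta_j^{-1}\rho\big(z_j+L_jy+\sigma\sqrt{\delta_j}\,\tau_j\big).$$
Then $\{r_j(0,\cdot)>0\}=\Phi_j(\Omega)\to D$. Since $\rho$ is $C^2$ and $L_j\to0$, Taylor's formula gives, uniformly for bounded $\sigma\in\mathbb R$, $y\in\mathbb C^n$ and $\lambda\in\mathbb C$,
$$r_j(\sigma,y+\lambda e_j)=r_j(0,y)+\operatorname{Re}\lambda+\sigma\alpha_j(y)-\kappa\sigma^2+o(1).\tag{12}$$
Here
$$\alpha_j(y)=\delta_j^{-1/2}\operatorname{Re}\langle\tau_j,\nu_{z_j+L_jy}-\nu_j\rangle.$$
The affine functions $\delta_j^{-1}u_{z_j}(z_j+L_jy)$ converge. So (4) and the Lipschitz continuity of $\nabla\rho$ give, on bounded sets,
$$\alpha_j(y)^2\le C\big(C-r_j(0,y)\big),\qquad\alpha_j(y+\lambda e_j)=\alpha_j(y)+o(1).\tag{13}$$

On compact subsets of $D$, the functions $r_j(0,\cdot)$ lie between positive constants, by (2). By (12) and (13), the functions $r_j(1,\cdot)$ are bounded there too. Both sequences are concave, so they converge locally uniformly along a subsequence. Thus $r_j(0,\cdot)\to r$ and $\alpha_j\to\alpha$ on $D$.

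By (12), $r+\sigma\alpha$ is concave for every real $\sigma$. Hence $\alpha$ is affine. It vanishes at $0$ and is constant along $\mathbb Ce$. Write $\alpha=-\operatorname{Re}\beta$, where $\beta$ is complex-linear and $\beta(e)=0$.

**Step 2: the shifted scalings have the same limit.** Define the affine maps
$$S_{j,\sigma}(y)=z_j(\sigma)+L_j\big(y+\sigma\beta(y)e_j\big),\qquad0\le\sigma\le M.$$
They are invertible for large $j$. By (12), uniformly on bounded sets,
$$\delta_j^{-1}\rho(S_{j,\sigma}y)=r_j(0,y)+\sigma\big(\alpha_j(y)-\alpha(y)\big)+o(1).\tag{14}$$
Taking $y=0$ gives $\rho(z_j(\sigma))/\delta_j\to1$, uniformly in $\sigma$.

We claim that $D_j'=S_{j,\sigma_j}^{-1}(\Omega)\to D$ for any $\sigma_j\in[0,M]$. By (14), each compact subset of $D$ eventually lies in $D_j'$.

Conversely, let $y_j\in D_j'$ with $y_j\to y$. By (13) and (14), $r_j(0,y_j)$ is bounded below. By (12), $y+Ce\in\overline D$ for some $C$. Fix $0<\theta<1$. Then $\theta(y+Ce)\in D$, so (13) gives $\alpha_j(\theta y_j)\to\alpha(\theta y)$.

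By convexity $\theta y_j\in D_j'$, so (14) gives $\liminf r_j(0,\theta y_j)\ge0$. By (12), $\theta y+\lambda e\in\overline D$ for every $\lambda>0$. Letting $\lambda\to0$ and $\theta\to1$ gives $y\in\overline D$. This proves the claim.

**Step 3: continuity.** The function $\sigma\mapsto k(z_j(\sigma),Gp)$ is continuous and vanishes at $0$. If the lemma fails, then for infinitely many $j$ it equals $1$ at some $\sigma_j\in[0,M]$.

Choose $h_j\in G$ such that, along a subsequence, $h_j^{-1}z_j(\sigma_j)\to x\in\Omega$. Then $k(x,Gp)=1$. By Step 2 and (S3), a subsequence of $S_{j,\sigma_j}^{-1}\circ h_j$ converges to a biholomorphism $\Psi:\Omega\to D$ with $\Psi(x)=0=\Phi(p)$. Hence $x=\Psi^{-1}\Phi(p)\in Gp$, a contradiction. ∎

**End of the proof of Theorem B.** Put $z_j'=z_j(M)$. We bound $k(z_j,z_j')$ from both sides.

By Lemma 5, the function $x\mapsto k(x,F_1x)$ is $G$-invariant. By Lemma 7, for large $j$ it is bounded at $z_j$ and $z_j'$ by a constant independent of $M$. By (S1),
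$$k(F_1z_j,F_1z_j')=k(F_{1+it_j}p,F_1z_j')\le\max\{\log(2+t_j^2),\ k(p,z_j')\}.$$
Using (2) and $\delta_j\asymp t_j^{-2}$, we obtain for large $j$
$$k(z_j,z_j')\le\log(1/\delta_j)+C_0,\tag{15}$$
where **$C_0$ does not depend on $M$**.

Now put $s=M\sqrt{\delta_j}$. By (11), $\nu_{z_j'}=(1-2i\kappa s)\nu_j+o(s)$. Hence, uniformly for $x\in\Omega$,
$$u_{z_j'}(x)=(1+2i\kappa s)\big(u_{z_j}(x)-is\big)+o(s).$$
We have $u_{z_j}(z_j)=o(s)$ and $u_{z_j}(z_j')=is+o(s)$. So a geodesic from $z_j$ to $z_j'$ contains a point $x$ with $|u_{z_j}(x)|=s/2$. At that point, $|u_{z_j'}(x)|\ge s/3$. By (2), for large $j$,
$$k(z_j,z_j')\ge\log\frac{s}{2\delta_j}+\log\frac{s}{3\rho(z_j')}\ge\log\frac1{\delta_j}+\log\frac{M^2}7.$$
For large $M$ this contradicts (15). Hence $\mathcal L(\Omega)$ is not contained in one face. ∎

## 7. Proof of Theorem C

For $(u,\zeta)\in\mathbb C\times\mathbb C^{n-1}$, let
$$\Omega=\Big\{\operatorname{Re}u>|u|^2+|\zeta|^2+\varepsilon\frac{|\zeta|^8}{(|u|^2+|\zeta|^2)^3}\Big\}.$$
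The fraction, extended by zero, is homogeneous of degree two and real-analytic off the origin. It is therefore $C^{1,1}$ with bounded Hessian. For small $\varepsilon>0$, the domain $\Omega$ is bounded, strongly convex and $C^{1,1}$, and $\partial\Omega\setminus\{0\}$ is real-analytic.

The substitution $w=1/u-1$, $z=\zeta/u$ maps $\Omega$ onto
$$D=\Big\{\operatorname{Re}w>|z|^2+\varepsilon\frac{|z|^8}{(1+|z|^2)^3}\Big\}.$$
The translations $w\mapsto w+it$ show that $0\in\mathcal L(\Omega)$.

**$D$ is not biholomorphic to the ball.** Suppose it is, and send $(1,0)$ to the centre of the ball. The circle action $z\mapsto e^{i\theta}z$ becomes a unitary action with weights $(0,1,\dots,1)$.

After a unitary map and a Cayley transform, we obtain a circle-equivariant biholomorphism $D\to\{\operatorname{Re}w>|z|^2\}$ that is the identity on $\{z=0\}$. By equivariance it has the form $(w,z)\mapsto(w,A(w)z)$.

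The fibre of $D$ over $w$ is a ball of radius $\sqrt s$, where $\operatorname{Re}w=s+\varepsilon s^4/(1+s)^3$. Comparing the volumes of fibres gives
$$\log|\det A(w)|=\frac{n-1}2\log\Big(1+\frac{\varepsilon s^3}{(1+s)^3}\Big).$$
This would be a bounded non-constant harmonic function on $\mathbb H$ depending only on $\operatorname{Re}w$, which is impossible.

By the Wong–Rosay theorem [Ro], a bounded domain with a $C^2$ strongly pseudoconvex point in its limit set is biholomorphic to the ball. Hence $\mathcal L(\Omega)=\{0\}$.

**$\Omega$ has no circular model.** A circle action on a contractible manifold has a fixed point. A circular model would thus give a point $x\in\Omega$ whose isotropy group contains all scalar rotations of the tangent space.

The orbit of $x$ would then be a closed complex submanifold of $\Omega$. It has positive dimension, because the translations act freely. Its only boundary accumulation point is $0$, so $u$ vanishes on it by the maximum principle. This contradicts $\operatorname{Re}u>0$. ∎
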